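\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\DeclareMathOperator{\tr}{tr}

\title{An Elementary Proof of the Bernstein-von Mises Theorem\\ for Functionals of Covariance Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Bernstein-von Mises theorem of Gao and Zhou for functionals of a covariance matrix, under its original hypotheses. The proof rests on one trace identity and on bounding the indicator of a half-line by a finite sum of exponentials. It needs neither an eigenvalue expansion of the likelihood nor a continuity theorem for Laplace transforms. Functionals of the precision matrix reduce to this case by an exact identity. The reduction reveals a quadratic term missing from the original statement for the precision matrix, and an example shows that this term cannot be omitted in general.
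\end{abstract}

\section{Introduction}

A Bernstein-von Mises (BvM) theorem for a functional $f(\theta)$ asserts that the posterior law of
$$\sqrt{n}V^{-1}\big(f(\theta)-\hat f\big)$$
approaches $N(0,1)$ for a suitable estimator $\hat f$ and scale $V$. When the sampling law of $\hat f$ has the matching limit, credible intervals for $f$ are asymptotic confidence intervals. Gao and Zhou \cite{gz} proved such a theorem for approximately linear functionals of a Gaussian covariance matrix of growing dimension $p$. They require only that the posterior concentrate near the truth in spectral norm, and that the integrated likelihood be stable under a small shift of the precision matrix.

Their proof follows the Laplace transform method of \cite{rr,cr}. The shifted log-determinant is expanded eigenvalue by eigenvalue with a cubic remainder. Two error terms are then controlled by the inequalities of von Neumann and Weyl. Finally, a continuity theorem for Laplace transforms of random measures is quoted from \cite{cr}.

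This paper proves the same theorem without these tools. We keep the idea of \cite{rr,cr,gz} that shifting the likelihood computes the posterior mean of $e^{tT}$, where $T$ is the standardized functional. Two observations do the rest. First, the second derivative of the log-likelihood along the shift differs from $-1$ by a difference of two squares, which the Cauchy-Schwarz inequality bounds in one line. Second, the indicator of a half-line lies below a finite sum $\sum_j b_je^{t_jy}$ with almost the same Gaussian mean. Posterior probabilities are therefore bounded by adding finitely many instances of the hypothesis. Beyond calculus and dominated convergence, the only theorem used is the Weierstrass approximation theorem.

There is a companion statement in \cite{gz} for functionals of the precision matrix. As printed, it is false. We give a counterexample, prove the correct conclusion under the same hypotheses, and recover the printed conclusion under a contraction condition that both priors of \cite{gz} satisfy. All references to \cite{gz} are to the arXiv version of December 2014, which we have not compared with the journal version.

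Later approaches give stronger conclusions under other hypotheses. Silin \cite{silin} obtains finite sample bounds by comparing the posterior of a locally flat prior with an inverse Wishart posterior. Sarkar, Khare, Ghosh and Wand \cite{skgw} treat the whole unstructured matrix under a flatness condition when $p^5=o(n)$. Rosa \cite{rosa} replaces Laplace transforms by Stein's method and obtains quantitative semiparametric results for continuously differentiable prior densities and functionals. These results do not contain the theorem of \cite{gz}, in which the prior need not have a density and $p$ is not explicitly restricted. The proof in \cite{gz} is the simplest earlier one known to us at that generality.

Our second observation has classical roots. One-sided approximation of an indicator goes back to Chebyshev and Markov, and Karamata \cite{karamata} combined it with the Weierstrass theorem to treat Laplace transforms on a half-line. To reach the whole line we use a Bernstein polynomial at a complex argument. The convergence of such polynomials for entire functions is due to Kantorovich (see \cite[Chapter 4]{lorentz}); the case we need is just $(1+z/m)^m\to e^z$.

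Section \ref{sec:framework} states the results. Section \ref{sec:disc} compares the two proofs and revisits the priors of \cite{gz}. Section \ref{sec:proof} contains the proofs and does not depend on Section \ref{sec:disc}.

\subsection{Notation}

The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. We write $\Sigma=\Omega^{-1}$, also when the two letters carry the same decoration, and $a\vee b=\max(a,b)$. The variable $Z$ is standard normal. The symbols $o_P$ and $O_P$ refer to the law of the data as $n\to\infty$. The dimension, the true parameter, the prior and the functional may all depend on $n$, while constants $C$ do not. All sets and functionals are taken to be measurable.

\section{The General Framework}\label{sec:framework}

Let $X^n=(X_1,\dots,X_n)$ be an i.i.d.\ sample from $N(0,\Sigma^*)$ in $\mathbb{R}^p$, and let $\hat\Sigma=n^{-1}\sum_iX_iX_i^T$. A prior $\Pi$ on positive definite matrices $\Omega$ has posterior
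$$d\Pi(\Omega|X^n)\propto e^{l_n(\Omega)}d\Pi(\Omega),\qquad l_n(\Omega)=\frac n2\log\det\Omega-\frac n2\tr(\Omega\hat\Sigma).$$
For a real function $T$ of $\Omega$ and the data, put
$$d(T)=\sup_{x\in\mathbb{R}}\big|\Pi(T\le x|X^n)-\mathbb{P}(Z\le x)\big|.$$
A nonzero symmetric matrix $\Phi$ determines a scale and a shift,
\begin{equation}\label{eq:shift}
V=\sqrt2\,\big\|\Sigma^{*1/2}\Phi\Sigma^{*1/2}\big\|_F,\qquad \Omega_t=\Omega+\frac{2t}{\sqrt n\,V}\,\Phi .
\end{equation}

\subsection{Functional of Covariance Matrix}

Let $\phi(\Sigma)$ be a real functional and $A_n$ a set of parameters such that, for a sequence $\delta_n=o(1)$,
\begin{gather}
A_n\subset\{\|\Sigma-\Sigma^*\|\le\delta_n\},\label{eq:set1}\\
\sup_{A_n}\frac{\sqrt n}{V}\Big|\phi(\Sigma)-\phi(\hat\Sigma)-\tr\big((\Sigma-\hat\Sigma)\Phi\big)\Big|=o_P(1).\label{eq:lin1}
\end{gather}
Here is Theorem 2.1 of \cite{gz}, with its hypotheses and conclusion unchanged.

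\begin{thm}\label{thm:cov}
Assume \eqref{eq:set1}, \eqref{eq:lin1} and $\|\Sigma^*\|\vee\|\Omega^*\|=O(1)$. Suppose that
\begin{enumerate}
\item $\Pi(A_n|X^n)=1-o_P(1)$;
\item for each fixed $t\in\mathbb{R}$,
$$R_n(t):=\frac{\int_{A_n}e^{l_n(\Omega_t)}d\Pi(\Omega)}{\int_{A_n}e^{l_n(\Omega)}d\Pi(\Omega)}=1+o_P(1).$$
\end{enumerate}
Then $T=\sqrt nV^{-1}\big(\phi(\Sigma)-\phi(\hat\Sigma)\big)$ satisfies $d(T)=o_P(1)$.
\end{thm}

\subsection{Functional of Precision Matrix}

Let $\Psi$ be a nonzero symmetric matrix of rank at most $r$. Take $\Phi=-\Omega^*\Psi\Omega^*$ in \eqref{eq:shift}, so that $V=\sqrt2\|\Omega^{*1/2}\Psi\Omega^{*1/2}\|_F$. For a functional $\psi(\Omega)$ and $\delta_n=o(1)$, the assumptions become
\begin{gather}
A_n\subset\{\sqrt{rp}\,\|\Sigma-\Sigma^*\|\le\delta_n\},\label{eq:set2}\\
\sup_{A_n}\frac{\sqrt n}{V}\Big|\psi(\Omega)-\psi(\hat\Omega)-\tr\big((\Omega-\hat\Omega)\Psi\big)\Big|=o_P(1).\label{eq:lin2}
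\end{gather}
The nonlinearity of matrix inversion enters through
$$B(\Omega)=\tr\big(\Psi(\Omega-\Omega^*)\Sigma(\Omega-\Omega^*)\big).$$

\begin{thm}\label{thm:prec}
Assume \eqref{eq:set2}, \eqref{eq:lin2}, $\|\Sigma^*\|\vee\|\Omega^*\|=O(1)$, $rp^2/n=o(1)$, and Conditions 1 and 2 of Theorem \ref{thm:cov}. Then $U=\sqrt nV^{-1}\big(\psi(\Omega)-\psi(\hat\Omega)\big)$ satisfies
\begin{equation}\label{eq:prec}
d\big(U-\sqrt nV^{-1}B(\Omega)\big)=o_P(1).
\end{equation}
Moreover, $d(U)=o_P(1)$ provided that
\begin{equation}\label{eq:extra}
\Pi\big(\sqrt{nr}\,\|\Sigma-\Sigma^*\|^2>\eta\,\big|\,X^n\big)=o_P(1)\quad\text{for each }\eta>0.
\end{equation}
\end{thm}

Theorem 2.2 of \cite{gz} claims $d(U)=o_P(1)$ under the same hypotheses without \eqref{eq:extra}. This is not possible.

\begin{proposition}\label{prop:counter}
Let $p=\lfloor n^{1/4}\rfloor$, $\Sigma^*=I$ and $\psi(\Omega)=\omega_{11}$. There are priors and sets $A_n$ satisfying all the hypotheses of \eqref{eq:prec} for which $d(U-1/\sqrt2)=o_P(1)$. Thus the posterior limit of $U$ is $N(1/\sqrt2,1)$.
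\end{proposition}

\section{Discussion}\label{sec:disc}

\subsection{Comparison: The Original Proof}

The estimate \eqref{eq:curv} below replaces the likelihood expansion in Lemma 6.2 of \cite{gz} and both of the remainder bounds that follow it. The saving comes from keeping the second derivative at an intermediate point and comparing it directly with its value at $\Sigma^*$, so that no cubic term arises.

A reader who accepts the continuity theorem quoted as Lemma 6.1 in \cite{gz} can stop at \eqref{eq:mgf}. That lemma extends Curtiss's theorem \cite{curtiss} to random measures, and the usual proof of Curtiss's theorem needs Helly's selection theorem, analytic continuation and the uniqueness theorem for characteristic functions. Lemma \ref{lem:major} replaces all of this. Since it produces a finite sum, the randomness of the posterior needs no separate argument.

For the precision matrix, a second moment replaces the Wishart concentration inequality in Lemma 6.3 of \cite{gz}. The term $B(\Omega)$ is lost there in the bound for $\tr\big((\Sigma-\hat\Sigma)(\Omega^*-\Omega)\Psi\hat\Omega\big)$. The factor $\Omega^*-\Omega$ is assigned the order of $\|\hat\Sigma-\Sigma^*\|$, whereas its order is that of $\|\Sigma-\Sigma^*\|$.

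\subsection{Wishart and Gaussian Priors}

The correction does not restrict the ranges of $(p,n)$ given in \cite{gz} for its two priors. To see this, we use the standard bound $\|W/N-I\|=O_P(\sqrt{p/N})$ for $W\sim\mathcal{W}_p(I,N)$ and $p\le N$ \cite{ds}.

Consider a prior density proportional to $\det(\Omega)^{k/2}e^{-\tr(G\Omega)/2}$, with an integer $k=O(1)$ and a positive definite $G$ with $\|G\|=O(1)$. This includes the Wishart prior of \cite{gz}. The posterior is $\mathcal{W}_p\big((n\hat\Sigma+G)^{-1},n+k+p+1\big)$. When $p=o(n)$, applying the bound to $\hat\Sigma$ and to a posterior draw gives
\begin{equation}\label{eq:rate}
\Pi\big(\|\Sigma-\Sigma^*\|>M_n\sqrt{p/n}\,\big|\,X^n\big)=o_P(1)\quad\text{whenever }M_n\to\infty.
\end{equation}
If $rp^2/n=o(1)$, the choice $M_n^2=\eta\sqrt{n/(rp^2)}$ yields \eqref{eq:extra}.

For the truncated Gaussian prior with density proportional to $e^{-\|\Omega\|_F^2/2}$, Lemma 2.2 of \cite{gz} gives posterior concentration on $A_n=\{\|\Sigma-\Sigma^*\|_F^2\le Cp^2\log n/n\}$ when $p^2\log n=o(n)$. On this set the truncation is inactive and $\|\Omega-\Omega^*\|_F=o(1)$, so the density is proportional to $(1+o(1))e^{-\tr(\Omega^*\Omega)}$ uniformly. By \eqref{eq:rate}, the Wishart posterior with $k=0$ and $G=2\Omega^*$ also concentrates on $A_n$. The two posteriors are therefore at total variation distance $o_P(1)$, and \eqref{eq:rate} holds for the Gaussian prior too.

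\section{Proofs}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:cov}}

Call $q(y)=\sum_{j=1}^Nb_je^{t_jy}$, with real $b_j$ and $t_j$, an \emph{exponential sum}. We need one lemma, which is proved in Section \ref{sec:lemma}.

\begin{lemma}\label{lem:major}
For each $x\in\mathbb{R}$ and $\epsilon>0$, there is an exponential sum $q$ with $q\ge\mathbf{1}_{(-\infty,x]}$ on $\mathbb{R}$ and $\mathbb{E}q(Z)\le\mathbb{P}(Z\le x)+2\epsilon$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
Fix $t$. The estimates up to \eqref{eq:taylor} are uniform over $\Omega\in A_n$ and $|s|\le|t|$. Since $\|\Phi\|_F\le\|\Omega^*\|V/\sqrt2$, we have $\|\Omega_s-\Omega\|=O(n^{-1/2})$. By the identity $M^{-1}-N^{-1}=M^{-1}(N-M)N^{-1}$, inversion is Lipschitz near $\Sigma^*$ and near $\Omega^*$, with radius and constant independent of $n$. Hence \eqref{eq:set1} gives $\|\Omega_s-\Omega^*\|=o(1)$, so $\Omega_s$ is positive definite for large $n$ and $\|\Sigma_s-\Sigma^*\|=o(1)$.

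The function $L(s)=l_n(\Omega_s)$ has derivatives
$$L'(s)=\frac{\sqrt n}{V}\tr\big((\Sigma_s-\hat\Sigma)\Phi\big),\qquad L''(s)=-\frac{2}{V^2}\tr(\Sigma_s\Phi\Sigma_s\Phi).$$
As $V^2=2\tr(\Sigma^*\Phi\Sigma^*\Phi)$, cyclicity of the trace and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:curv}
\begin{split}
|L''(s)+1|&=\frac{2}{V^2}\Big|\tr\big((\Sigma_s-\Sigma^*)\Phi\,(\Sigma_s+\Sigma^*)\Phi\big)\Big|\\
&\le\|\Omega^*\|^2\,\|\Sigma_s-\Sigma^*\|\,\|\Sigma_s+\Sigma^*\|=o(1).
\end{split}
\end{equation}
Assumption \eqref{eq:lin1} says that $L'(0)=T+o_P(1)$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
l_n(\Omega_t)-l_n(\Omega)=tT-t^2/2+o_P(1).
\end{equation}
Exponentiate and integrate over $A_n$ against the posterior. Conditions 1 and 2 yield
\begin{equation}\label{eq:mgf}
\int_{A_n}e^{tT}d\Pi(\Omega|X^n)=e^{t^2/2+o_P(1)}R_n(t)\,\Pi(A_n|X^n)=\mathbb{E}e^{tZ}+o_P(1).
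\end{equation}

Now fix $x$ and $\epsilon$, and take $q$ from Lemma \ref{lem:major}. Applying \eqref{eq:mgf} to each of its finitely many terms, we get
\begin{align*}
\Pi(T\le x|X^n)&\le\Pi(A_n^c|X^n)+\int_{A_n}q(T)\,d\Pi(\Omega|X^n)\\
&=\mathbb{E}q(Z)+o_P(1)\le\mathbb{P}(Z\le x)+2\epsilon+o_P(1).
\end{align*}
Since \eqref{eq:mgf} also holds for $-T$, we likewise have $\Pi(T\ge x|X^n)\le\mathbb{P}(Z\ge x)+2\epsilon+o_P(1)$. Thus $\Pi(T\le x|X^n)\to\mathbb{P}(Z\le x)$ in probability for each $x$. Using this at the normal quantiles of orders $1/k,\dots,(k-1)/k$, and monotonicity between them, gives $d(T)\le1/k+o_P(1)$ for every $k$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:major}}\label{sec:lemma}

\begin{proof}
Choose $a<x$ with $\mathbb{E}e^{a-Z}<\epsilon$. It suffices to find an exponential sum $g$ with
\begin{equation}\label{eq:g}
\min_{[a,x]}g>1,\qquad \mathbb{E}g(Z)^2<\mathbb{P}(Z\le x)+\epsilon,
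\end{equation}
for then $q(y)=g(y)^2+e^{a-y}$ has the required properties.

Take the trapezoid of height $1+\eta$ with top over $[a,x]$ and base $[a-\eta,x+\eta]$, and repeat it with period $1/\eta$. As $\eta\to0$, this continuous periodic function tends to $\mathbf{1}_{[a,x]}$ pointwise and boundedly, so it satisfies \eqref{eq:g} for small $\eta$. Both inequalities are strict and survive uniform approximation. By the Weierstrass theorem, they hold for a trigonometric polynomial $f(y)=\operatorname{Re}\sum_jc_je^{is_jy}$. Put
$$g_m(y)=\operatorname{Re}\sum_jc_j\big(1+is_j(e^{y/m}-1)\big)^m .$$
This is a real polynomial in $e^{y/m}$, hence an exponential sum. Since $m(e^{y/m}-1)\to y$ and $(1+z/m)^m\to e^z$ uniformly on bounded sets, $g_m\to f$ uniformly on bounded intervals. With $c=1\vee\max_j|s_j|$, Bernoulli's inequality gives
$$\big|1+is_j(e^{y/m}-1)\big|\le1+c\,(e^{|y|/m}-1)\le e^{c|y|/m},$$
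so $|g_m(y)|\le e^{c|y|}\sum_j|c_j|$ for all $m$. By dominated convergence $\mathbb{E}g_m(Z)^2\to\mathbb{E}f(Z)^2$, and $g_m$ satisfies \eqref{eq:g} for large $m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:prec} \& Proposition \ref{prop:counter}}

Because the normal density is less than one, any $T$, $D$ and $\eta>0$ satisfy
\begin{equation}\label{eq:slutsky}
d(T+D)\le d(T)+\eta+\Pi(|D|>\eta\,|X^n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:prec}]
For large $n$ we have $p<n$, so $\hat\Omega$ exists almost surely. Multiplying out the definition of $B$ gives
\begin{equation}\label{eq:B}
B(\Omega)=\tr(\Omega\Psi)-\tr(\Sigma\Phi)-2\tr(\Omega^*\Psi).
\end{equation}
Hence, for $\phi(\Sigma)=\psi(\Omega)-B(\Omega)$, the left sides of \eqref{eq:lin1} and \eqref{eq:lin2} are equal, and Theorem \ref{thm:cov} applies to $\phi$. By \eqref{eq:slutsky}, the claim \eqref{eq:prec} follows once $\sqrt nV^{-1}B(\hat\Omega)=o_P(1)$.

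Let $S=\Omega^{*1/2}\hat\Sigma\Omega^{*1/2}$, and write $\Omega^{*1/2}\Psi\Omega^{*1/2}=\sum_l\lambda_lv_lv_l^T$ with at most $r$ orthonormal vectors $v_l$. Then $\sum_l|\lambda_l|\le\sqrt r\,V$ and
$$B(\hat\Omega)=\sum_l\lambda_l\,v_l^T(S-I)S^{-1}(S-I)v_l .$$
The matrix $S$ is an average of $n$ independent copies of $YY^T$ with $Y\sim N(0,I)$, and $\mathbb{E}(YY^T)^2=(p+2)I$. Therefore $\mathbb{E}(S-I)^2=\frac{p+1}{n}I$. Taking the trace shows that $\|S-I\|_F=o_P(1)$, so $\|S^{-1}\|=O_P(1)$. Markov's inequality now gives
$$\frac{\sqrt n}{V}|B(\hat\Omega)|\le\|S^{-1}\|\frac{\sqrt n}{V}\sum_l|\lambda_l|\,v_l^T(S-I)^2v_l=O_P\Big(\sqrt{rp^2/n}\Big)=o_P(1).$$

Finally, on $A_n$ we have $|B(\Omega)|\le\sqrt r\,\|\Psi\|_F\|\Sigma\|\|\Omega-\Omega^*\|^2\le C\sqrt r\,V\|\Sigma-\Sigma^*\|^2$. So Condition 1, \eqref{eq:extra} and \eqref{eq:slutsky} allow us to remove $B(\Omega)$ from \eqref{eq:prec}.
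\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Here $\Psi=e_1e_1^T$, $r=1$, $V=\sqrt2$ and $rp^2/n\le n^{-1/2}$, and the left side of \eqref{eq:lin2} is zero. For $p\ge2$, let $\Pi$ be the law of
$$\Omega(u)=\begin{pmatrix}u+p^{-2}&p^{-1}\\p^{-1}&1\end{pmatrix}\oplus I_{p-2},$$
where $u$ has density $e^{-u}$ on $(0,\infty)$. Put $J=[1-n^{-1/3},1+n^{-1/3}]$ and $A_n=\{\Omega(u):u\in J\}$. On $A_n$ we have $\sqrt p\,\|\Sigma-I\|=O(n^{-1/8})$, which gives \eqref{eq:set2}.

Since $\det\Omega(u)=u$, the posterior of $u$ is Gamma with shape $n/2+1$ and rate $n\hat\sigma_{11}/2+1$. Its mean is $1+O_P(n^{-1/2})$ and its variance is $O_P(n^{-1})$. Fix $t$ and let $h=t\sqrt{2/n}$. By Chebyshev's inequality, both $J$ and $J-h$ have posterior probability $1-o_P(1)$. This gives Condition 1. It also gives Condition 2, because the shift \eqref{eq:shift} takes $\Omega(u)$ to $\Omega(u-h)$, and so
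$$R_n(t)=e^{-h}\,\frac{\Pi(u\in J-h|X^n)}{\Pi(u\in J|X^n)}=1+o_P(1).$$
Thus \eqref{eq:prec} holds. By \eqref{eq:B} and $\sigma_{11}=1/u$,
$$B(\Omega(u))=\omega_{11}+\sigma_{11}-2=p^{-2}+(u-1)^2/u .$$
Hence $\sqrt nV^{-1}B(\Omega)=1/\sqrt2+o(1)$ uniformly on $A_n$, and \eqref{eq:slutsky} yields $d(U-1/\sqrt2)=o_P(1)$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{cr}
I.~Castillo and J.~Rousseau (2015).
A Bernstein-von Mises theorem for smooth functionals in semiparametric models.
\emph{Ann. Statist.} \textbf{43}, 2353--2383.

\bibitem{curtiss}
J.~H.~Curtiss (1942).
A note on the theory of moment generating functions.
\emph{Ann. Math. Statist.} \textbf{13}, 430--433.

\bibitem{ds}
K.~R.~Davidson and S.~J.~Szarek (2001).
Local operator theory, random matrices and Banach spaces.
In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I, 317--366. North-Holland.

\bibitem{gz}
C.~Gao and H.~H.~Zhou (2014).
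Bernstein-von Mises theorems for functionals of covariance matrix.
arXiv:1412.0313. Journal version: \emph{Electron. J. Stat.} \textbf{10} (2016), 1751--1806.

\bibitem{karamata}
J.~Karamata (1930).
\"Uber die Hardy-Littlewoodschen Umkehrungen des Abelschen Stetigkeitssatzes.
\emph{Math. Z.} \textbf{32}, 319--320.

\bibitem{lorentz}
G.~G.~Lorentz (1953).
\emph{Bernstein Polynomials}. University of Toronto Press.

\bibitem{rr}
V.~Rivoirard and J.~Rousseau (2012).
Bernstein-von Mises theorem for linear functionals of the density.
\emph{Ann. Statist.} \textbf{40}, 1489--1523.

\bibitem{rosa}
P.~Rosa (2026).
Semiparametric Bernstein-von Mises theorems from Stein's method.
arXiv:2609.37939.

\bibitem{skgw}
P.~Sarkar, K.~Khare, M.~Ghosh and M.~P.~Wand (2023).
High-dimensional Bernstein von-Mises theorems for covariance and precision matrices.
arXiv:2309.08556.

\bibitem{silin}
I.~Silin (2017).
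Finite sample Bernstein-von Mises theorems for functionals and spectral projectors of the covariance matrix.
arXiv:1712.03522.

\end{thebibliography}

\end{document}
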